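\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ai}{{\mathbb{A}_\infty}}
\newcommand{\ei}{{\mathbb{E}_\infty}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\ch}{\mathsf{Ch}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\apl}{\mathsf{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ass}{\operatorname{Ass}}

\title{Cocommutative Coalgebras and the Rational Chains of a Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

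\begin{document}

\begin{abstract}
We show that $\ei$-coalgebras cannot be rigidified in characteristic zero, even when they are the chains of a closed manifold. Given a finitely presented group $G$, the rational chains of every finite complex with fundamental group $G$ are equivalent to a strictly cocommutative differential graded coalgebra if and only if $H^1(G;\Q)=0$. No finiteness or boundedness is asked of the coalgebra. The least dimension of a finite complex without such a model is three, and every closed hyperbolic $3$-manifold has a finite cover without one. Thus Quillen's coalgebra model does not extend to all spaces, and the derived Dold-Kan correspondence does not lift to strict cocommutative coalgebras. We also show that strict models need not be unique when they exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a symmetric monoidal model category with cofibrant unit, cofibrant objects $\M_c$ and weak equivalences $\W$. One can form strict cocommutative coalgebras and then invert $\W$, or invert $\W$ and then form $\ei$-coalgebras. P\'eroux compares the two procedures in \cite[Section 3]{peroux} by a functor:
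\[
\beta:\N\big(\mathsf{CoCAlg}(\M_c)\big)[\W^{-1}]\longrightarrow \mathrm{CoAlg}_\ei\big(\N(\M_c)[\W^{-1}]\big),
\]
and says that $\M$ \emph{satisfies the cocommutative rigidification} when $\beta$ is an equivalence. Building on \cite{PS}, he finds that rigidification fails for the usual categories of spectra.

This leaves the most favorable case, that of chain complexes over a field of characteristic zero. There, every $\ei$-algebra is equivalent to a strictly commutative one, and Sullivan's polynomial forms \cite{sullivan} rigidify the cochains of every space. On the side of chains, Quillen \cite{quillen} gave strictly cocommutative models for simply connected spaces, and Neisendorfer \cite{neis} did so for nilpotent spaces of finite type. The question we address is whether the rational chains of an arbitrary space have such a model.

Our main result, Theorem \ref{thm: main}, determines exactly which fundamental groups guarantee one. For a finitely presented group $G$, \emph{all finite complexes with fundamental group $G$ have strictly cocommutative rational chain models if and only if $H^1(G;\Q)=0$.} For every other $G$, including $G=\Z$, there is a closed $6$-manifold with no model. The coalgebras that we exclude may be infinite-dimensional, unbounded and non-conilpotent, and the equivalence is only required to respect the coassociative structure. In particular, the singular chains of these manifolds, with the Alexander-Whitney diagonal, are not quasi-isomorphic to any cocommutative differential graded (dg) coalgebra.

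We also find the dimension in which the failure begins. Every finite $2$-complex has a model (Theorem \ref{thm: two}). On the other hand, a closed oriented manifold with a model has very special Alexander modules: their associated varieties through the trivial character are subtori (Theorem \ref{thm: tori}). This excludes an explicit surgery on the $3$-torus (Theorem \ref{thm: three}), and a finite cover of every closed hyperbolic $3$-manifold (Corollary \ref{cor: hyperbolic}).

It follows that chain complexes do not satisfy the cocommutative rigidification over any nonzero commutative ring (Corollary \ref{cor: rings}), and that the Dold-Kan correspondence for $\ei$-coalgebras of \cite[4.2]{peroux} has no strict counterpart even over $\Q$ (Corollary \ref{cor: DK}). Uniqueness fails as well. Theorem \ref{thm: unique} gives two inequivalent strict models of a wedge of spheres which are quasi-isomorphic as coassociative coalgebras. So $\beta$ is not fully faithful, and \cite[Theorem A]{CPRW}, recalled in Section \ref{sec: problem}, does not dualize to strict coalgebras.

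The closest earlier results are the following. Petersen, Roca i Lucio and Yalin \cite{PRY} prove rigidification over a field for coalgebras over \emph{cofibrant} operads, which leaves out the commutative operad. Rivera, Wierstra and Zeinalian \cite{RWZ} exclude cocommutative models of chains up to $\Omega$-quasi-isomorphism. That is a much finer equivalence relation than ours, since it retains the group algebra of the fundamental group. Budur and Wang \cite{BW}, extending work of Dimca and Papadima \cite{DP}, use a theorem of Ax to show that a space with a \emph{finite-dimensional} commutative cochain model has toral jump loci at the trivial character, and Suciu \cite{suciu} applies this to $3$-manifolds. We borrow their use of Ax's theorem. Their obstruction does not apply to cocommutative models in general, as it is violated by some $2$-complexes (Remark \ref{rem: group}). It applies to manifolds because the fundamental cycle lies in a finite-dimensional subcoalgebra, in whose dual the twisted cohomology embeds by Poincar\'e duality. When the first Betti number is one, this condition is empty. The main theorem therefore rests on a different obstruction, which we obtain by differentiating a twisted triple product along a discontinuous derivation of a power series ring.

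Section \ref{sec: problem} reduces the problem to finite-dimensional algebras and recalls twisted cohomology. Section \ref{sec: manifolds} treats closed manifolds and gives the $3$-dimensional examples. Section \ref{sec: group} proves the main theorem. Section \ref{sec: low} constructs models in dimension two and shows that they are not unique.

\section{The Rigidification Problem in Characteristic Zero}\label{sec: problem}

We describe here what a strict model of the chains of a space implies for its cochains. Throughout, $k$ is a field of characteristic zero, $\ch_k$ is the category of unbounded chain complexes, and $\mathcal{D}(k)$ is its Dwyer-Kan localization. Coalgebras are counital and coassociative. A \emph{cdga} is a unital commutative dg algebra, graded cohomologically and possibly unbounded. Finite complexes and manifolds are connected, and we replace them by finite simplicial complexes when needed. We write $\apl(X)$ for the cdga of polynomial forms on $X$ with coefficients in $k$, see \cite[Section 10]{FHT}.

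\subsection{Cocommutative Models}
The diagonal of a space $X$ makes its chains into an $\ei$-coalgebra $k[X]$ in $\mathcal{D}(k)$. It is the colimit over $X$ of the constant diagram with value $k$.

\begin{defi}
A \emph{cocommutative model} of $X$ over $k$ is a cocommutative dg coalgebra $C$ such that $\beta(C)\simeq k[X]$.
\end{defi}

The linear dual $V\mapsto V^\vee$ is a lax symmetric monoidal functor $\ch_k^{\mathsf{op}}\to\ch_k$ which preserves quasi-isomorphisms. It therefore descends to the localizations, see \cite[A.5]{NS}, and induces a functor:
\begin{equation}\label{eq: dual}
\mathrm{CoAlg}_\ei(\mathcal{D}(k))^{\mathsf{op}}\longrightarrow \mathrm{Alg}_\ei(\mathcal{D}(k)).
\end{equation}
This is an equivalence on objects with finite-dimensional total homology, since duality is a symmetric monoidal equivalence on those. The target is the Dwyer-Kan localization of the model category of cdgas, by \cite[7.1.4.11]{HA}. The functor sends $\beta(C)$ to the cdga $C^\vee$. It sends $k[X]$ to the limit over $X$ of the constant algebra $k$, which is $\apl(X)$.

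We shall use \cite[Theorem A]{CPRW}: two cdgas over $k$ which are quasi-isomorphic as associative dg algebras are quasi-isomorphic as cdgas.

\begin{prop}\label{prop: models}
Let $X$ be a finite complex and $C$ a cocommutative dg coalgebra. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C$ is a cocommutative model of $X$.
\item $\beta(C)$ and $k[X]$ are equivalent as $\ai$-coalgebras in $\mathcal{D}(k)$.
\item The cdgas $C^\vee$ and $\apl(X)$ are quasi-isomorphic.
\end{enumerate}
They hold if a zig-zag of quasi-isomorphisms of dg coalgebras joins $C$ to the singular chains of $X$.
\end{prop}

\begin{proof}
The equivalence of (i) and (iii) follows from (\ref{eq: dual}), and (i) implies (ii). If (ii) holds, then $C^\vee$ and $\apl(X)$ are quasi-isomorphic as associative dg algebras, by duality and \cite[7.1.4.6]{HA}. The same is true under the last hypothesis, by \cite[10.10]{FHT}. In both cases the theorem just quoted gives (iii).
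\end{proof}

\subsection{Strict Homology Classes}
Our obstructions concern a single homology class.

\begin{defi}
A class $z\in H_n(X;k)$ is \emph{strict} if there are a cocommutative dg coalgebra $C$ and a map of $\ei$-coalgebras $\beta(C)\to k[X]$ whose image in homology contains $z$.
\end{defi}

If $X$ has a cocommutative model, all its classes are strict. Strictness is preserved by scalar multiples, by maps of spaces, and by extension of the ground field.

\begin{lem}\label{lem: finite}
Let $X$ be a finite complex and $z\in H_n(X;k)$ a strict class. Then there are maps of cdgas:
\[
\apl(X)\stackrel{\sim}\longleftarrow Q\longrightarrow B,
\]
with $B$ of finite total dimension, and a linear map $\tau:B^n\to k$ vanishing on coboundaries, such that the composite $H^n(X;k)\cong H^n(Q)\to H^n(B)\stackrel{\tau}\to k$ is evaluation on $z$.
\end{lem}

\begin{proof}
Choose $\beta(C)\to k[X]$ and a cycle $c\in C_n$ whose class maps to $z$. By the fundamental theorem of coalgebras, $c$ lies in a finite-dimensional graded subcoalgebra $D$. As $d$ is a coderivation, $D+dD$ is a finite-dimensional dg subcoalgebra. Let $B$ be its dual and let $\tau$ be evaluation on $c$. Let $Q$ be a cofibrant replacement of $\apl(X)$. Every cdga is fibrant, so the dual of $\beta(C)\to k[X]$ is represented by a map $Q\to C^\vee$. We compose it with the restriction $C^\vee\to B$.
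\end{proof}

\subsection{Twisted Cohomology}
Let $S=k[[x_1,\dots,x_r]]$, with maximal ideal $\m$, and put $t_i=e^{x_i}$. We consider the two subrings:
\[
P=k[x_1,\dots,x_r],\qquad \Lambda=k[t_1^{\pm1},\dots,t_r^{\pm1}].
\]
The ring $S$ is the completion of $P$ at $(x_1,\dots,x_r)$, and also the completion of the Laurent polynomial ring $\Lambda$ at its augmentation ideal $(t_1-1,\dots,t_r-1)$. It is thus flat over both. For a graded vector space $V$, we denote by $V[[x]]$ the graded $S$-module of power series with coefficients in $V$, formed degreewise.

\begin{lem}\label{lem: mod m}
Let $V[[x]]$ and $V'[[x]]$ be endowed with $S$-linear differentials. An $S$-linear chain map between them is a quasi-isomorphism if it is one modulo $\m$.
\end{lem}

\begin{proof}
The layers of the $\m$-adic filtration of $V[[x]]$ are the complexes $V\otimes \m^n/\m^{n+1}$, and similarly for $V'$. By induction, the map is a quasi-isomorphism modulo each $\m^n$. Both complexes are the limits of these towers of surjections, so the Milnor exact sequence concludes.
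\end{proof}

Let $A$ be a cdga and $\xi=\sum x_i\omega_i$, where the $\omega_i\in A^1$ are cocycles. Since $\xi^2=0$, we obtain a complex:
\[
A_\xi=(A[[x]],\, d+\xi).
\]
The product of $A$ gives chain maps $A_\xi\otimes_S A_{\xi'}\to A_{\xi+\xi'}$. We keep the letter $\xi$ for its image under a map of cdgas. By Lemma \ref{lem: mod m}, a quasi-isomorphism $A\to A'$ induces a quasi-isomorphism $A_\xi\to A'_\xi$.

Given $\phi=(\phi_1,\dots,\phi_r):\pi_1(X)\to\Z^r$, let $\Lambda_\phi$ and $S_\phi$ be the local systems with fibers $\Lambda$ and $S$ in which transport along a loop $g$ is multiplication by $t^{\phi(g)}$. The following form of the de Rham theorem is well known, see \cite{sullivan, DP}. We include the argument because we need products.

\begin{lem}\label{lem: de Rham}
Let $X$ be a finite complex, let $\omega_i\in\apl^1(X)$ be closed forms with periods $-\phi_i$, and let $\xi=\sum x_i\omega_i$. There are isomorphisms of $S$-modules:
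\[
H^*(\apl(X)_\xi)\cong H^*(X;S_\phi)\cong H^*(X;\Lambda_\phi)\otimes_\Lambda S,
\]
under which the products $\apl(X)_\xi\otimes_S\apl(X)_{\xi'}\to\apl(X)_{\xi+\xi'}$ induce the cup products.
\end{lem}

\begin{proof}
Topologize the set of simplices of $X$ so that the open sets are the subcomplexes. Cohomology of locally constant sheaves on this space is cohomology of $X$ with local coefficients. The assignment $Y\mapsto\apl(Y)_\xi$ is a complex of sheaves, which are flabby because polynomial forms extend from subcomplexes. Its stalks are its values on closed simplices. On a simplex we can write $\omega_i=df_i$, and multiplication by $\exp(-\sum x_if_i)$ carries $d$ to $d+\xi$. By the Poincar\'e lemma, the complex resolves the locally constant sheaf spanned over $S$ by these exponentials, which is $S_\phi$. Multiplication of forms is a pairing of resolutions extending $S_\phi\otimes_S S_{\phi'}\to S_{\phi+\phi'}$, so it induces the cup product. The second isomorphism holds because $X$ is finite and $S$ is flat over $\Lambda$.
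\end{proof}

The twisted cohomology of a finite complex is thus defined over $\Lambda$. For a finite-dimensional cdga $B$, we have $B[[x]]=B\otimes S$, so that it is defined over $P$ instead:
\begin{equation}\label{eq: polynomial}
B_\xi=(B\otimes P,\, d+\xi)\otimes_P S.
\end{equation}
Both of our obstructions come from comparing these two descriptions.

\section{The Chains of a Closed Manifold}\label{sec: manifolds}

We show in Theorem \ref{thm: tori} that a strict fundamental class constrains the Alexander modules of a manifold. We then construct a $3$-manifold which violates the constraint.

\subsection{Alexander Modules}
We need the following transcendence theorem.

\begin{thm}[{\cite[Theorem 3]{ax}}]\label{thm: ax}
Let $F$ be a field of characteristic zero with derivations $D_1,\dots,D_e$ whose common field of constants is $k$. Let $x_1,\dots,x_m\in F$ be $\Q$-linearly independent modulo $k$, and let $t_1,\dots,t_m\in F^\times$ satisfy $D_jt_i=t_iD_jx_i$. Then:
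\[
\operatorname{trdeg}_k k(x_1,\dots,x_m,t_1,\dots,t_m)\geq m+\operatorname{rank}(D_jx_i).
\]
\end{thm}

The next lemma is a version for modules of the Ax-Lindemann statement used in \cite{BW}. A \emph{subtorus} is a connected closed subgroup of the algebraic torus $\operatorname{Spec}\Lambda$.

\begin{lem}\label{lem: bialgebraic}
Suppose $k$ is algebraically closed. Let $N$ and $N'$ be finitely generated modules over $\Lambda$ and $P$ respectively, such that the $S$-module $N\otimes_\Lambda S$ embeds in $N'\otimes_P S$. Then every associated prime of $N$ contained in the augmentation ideal is the ideal of a subtorus.
\end{lem}

\begin{proof}
We use two standard facts, which hold for $P$ as well as for $\Lambda$. By \cite[23.2]{mat}:
\[
\Ass_S(N\otimes_\Lambda S)=\bigcup_{\p\in\Ass(N)}\Ass_S(S/\p S),
\]
and each prime in $\Ass_S(S/\p S)$ contracts to $\p$. Moreover $S/\p S$ is nonzero exactly when $\p\subseteq\m$. It is then the completed local ring of an irreducible variety at a closed point, so it is reduced and equidimensional of dimension $\dim\Lambda/\p$, see \cite[7.8.3]{EGA}.

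Let $\p\subseteq\m$ be associated to $N$, and put $e=\dim\Lambda/\p$. The case $e=0$ is the trivial subtorus, so assume $e>0$. Choose a minimal prime $\mathfrak{P}$ over $\p S$. It is associated to $N\otimes_\Lambda S$, hence to $N'\otimes_PS$. By the facts above, the complete local domain $\mathcal{O}=S/\mathfrak{P}$ has dimension $e$, and so do its subrings $\Lambda/\p$ and $P/(\mathfrak{P}\cap P)$. In the fraction field $F$ of $\mathcal{O}$ we therefore have:
\begin{equation}\label{eq: trdeg}
\operatorname{trdeg}_k k(x_1,\dots,x_r,t_1,\dots,t_r)\leq 2e.
\end{equation}

As $k$ is infinite, some $k$-linear combinations $y_1,\dots,y_e$ of the $x_i$ form a system of parameters of $\mathcal{O}$. Then $\mathcal{O}$ is finite over the power series ring $k[[y_1,\dots,y_e]]$, and the $\partial/\partial y_j$ extend to derivations $D_j$ of $F$. If an element of $F$ is killed by all $D_j$, then so are the coefficients of its minimal polynomial over the fraction field of $k[[y_1,\dots,y_e]]$. These coefficients lie in $k$, and hence so does the element. Next, $D_j(\mathcal{O})$ lies in a finitely generated $\mathcal{O}$-submodule $U$ of $F$, and $D_j(\m^{n+1}\mathcal{O})\subseteq\m^nU$. Truncating the exponential series shows that $D_jt_i-t_iD_jx_i$ lies in $\bigcap_n\m^nU$, which is zero by Krull's intersection theorem.

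Reorder the variables so that $x_1,\dots,x_m$ is a basis of the $\Q$-span of the $x_i$ in $\mathcal{O}$. This span lies in the maximal ideal, so it meets $k$ trivially. The matrix $(D_jx_i)_{i\leq m}$ has rank $e$, since the $y_j$ are $k$-linear combinations of $x_1,\dots,x_m$. Theorem \ref{thm: ax} and (\ref{eq: trdeg}) give $m\leq e$.

The vectors $n\in\Z^r$ with $\sum n_ix_i=0$ in $\mathcal{O}$ form a direct summand of rank $r-m$, and each satisfies $t^n-1\in\p$. So the variety of $\p$, which has dimension $e$, lies in a subtorus of dimension $m\leq e$. The two are therefore equal.
\end{proof}

\begin{thm}\label{thm: tori}
Suppose $k$ is algebraically closed. Let $M$ be a closed oriented manifold whose fundamental class is strict, and let $\phi:\pi_1(M)\to\Z^r$ be a homomorphism. Then every associated prime of $H_*(M;\Lambda_\phi)$ contained in the augmentation ideal is the ideal of a subtorus.
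\end{thm}

\begin{proof}
Let $n=\dim M$, and apply Lemma \ref{lem: finite} to $[M]$. Choose cocycles $\omega_i\in Q^1$ representing $-\phi_i$ and put $\xi=\sum x_i\omega_i$. Extend $\tau$ linearly over $S$, and by zero in degrees other than $n$. Since it vanishes on coboundaries, the pairing $(a,b)\mapsto\tau(ab)$ is a chain map $B_\xi\otimes_SB_{-\xi}\to S[-n]$. Its adjoint is the middle arrow in:
\[
Q_\xi\longrightarrow B_\xi\longrightarrow\Hom_S(B_{-\xi},S[-n])\longrightarrow\Hom_S(Q_{-\xi},S[-n]).
\]
An $S$-linear map $Q^j[[x]]\to S$ is $\m$-adically continuous, so it amounts to a $k$-linear map $Q^j\to S$. The last complex thus has underlying graded module $(Q^\vee[-n])[[x]]$. Modulo $\m$, the composite is the map $Q\to Q^\vee[-n]$ which induces in cohomology the adjoint of $(a,b)\mapsto\langle ab,[M]\rangle$. This is a quasi-isomorphism by Poincar\'e duality. By Lemma \ref{lem: mod m} the composite is a quasi-isomorphism, and so $H^*(Q_\xi)\to H^*(B_\xi)$ is injective.

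By Lemma \ref{lem: de Rham} and (\ref{eq: polynomial}), this is an embedding:
\[
H^j(M;\Lambda_\phi)\otimes_\Lambda S\hookrightarrow H^j(B\otimes P,\,d+\xi)\otimes_PS.
\]
We conclude by Lemma \ref{lem: bialgebraic} and the isomorphism $H^j(M;\Lambda_\phi)\cong H_{n-j}(M;\Lambda_\phi)$.
\end{proof}

\subsection{Rigidification Failure in Dimension Three}
We prescribe an Alexander module by the method of Levine \cite{levine65}. A null-homotopic oriented knot $J$ in the torus $T^3=\mathbb{R}^3/\Z^3$ lifts to a periodic link $(J_g)_{g\in\Z^3}$ in $\mathbb{R}^3$. Start with a small round circle. Push a finger of it once around the torus in the direction $e_1$, and clasp it with the circle. Do the same in the direction $e_2$. With the appropriate handedness of the two clasps, the linking number of $J_0$ with $J_g$ is $1$ for $g=\pm e_1,\pm e_2$, and is $0$ for all other $g\neq0$. Give $J$ the framing which lifts to the framing $-4$ of $J_0$. Let $M_J$ be the closed oriented $3$-manifold obtained from $T^3$ by surgery on $J$.

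\begin{thm}\label{thm: three}
Over any field of characteristic zero, the fundamental class of $M_J$ is not strict. In particular, $M_J$ has no cocommutative model.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. The homomorphism to $\Z^3$ from the fundamental group of the exterior of $J$ vanishes on the boundary torus, so it extends to $\phi:\pi_1(M_J)\to\Z^3$. The associated cover of $M_J$ is obtained from $\mathbb{R}^3$ by surgery on all the $J_g$. The first homology of the exterior of this link is free on the meridians, and the coordinates of a loop are its linking numbers with the $J_g$. Surgery kills the framed longitudes. Thus:
\[
H_1(M_J;\Lambda_\phi)\cong\Lambda/(\mu),\qquad \mu=t_1+t_1^{-1}+t_2+t_2^{-1}-4.
\]
Since $\mu$ vanishes at $(1,1,1)$, so does one of its irreducible factors, and this factor generates an associated prime. If $[M_J]$ were strict, Theorem \ref{thm: tori} would show that the factor is $t^n-1$, up to a unit, for some nonzero $n\in\Z^3$. Taking terms of lowest order in $S$, the rational linear form $\sum n_ix_i$ would divide $x_1^2+x_2^2$. This is impossible.
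\end{proof}

\begin{cor}\label{cor: hyperbolic}
Every closed hyperbolic $3$-manifold has a finite cover which has no cocommutative model over any field of characteristic zero.
\end{cor}

\begin{proof}
Pass first to an oriented cover. Sun \cite{sun} proved that a closed oriented hyperbolic $3$-manifold has a finite cover admitting a map of degree $2$ to any prescribed closed oriented $3$-manifold. Apply this to $M_J$. If the cover had a cocommutative model, then $2[M_J]$ would be strict.
\end{proof}

\begin{rem}\label{rem: group}
The module $H_1(M;\Lambda_\phi)$ depends only on $\pi_1(M)$ and $\phi$. Hence no closed oriented manifold with the same fundamental group as $M_J$, in any dimension, has a cocommutative model. The $2$-skeleton of $M_J$ does have one, by Theorem \ref{thm: two} below, although Lemma \ref{lem: bialgebraic} shows that its polynomial forms are not quasi-isomorphic to a finite-dimensional cdga. So having a cocommutative model is strictly weaker than the finiteness condition of \cite{BW}.
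\end{rem}

\begin{cor}\label{cor: rings}
Let $R$ be a nonzero commutative ring, and let $\M$ be $\ch_R$ or $\ch_R^{\geq0}$ with the projective model structure. Then $R[M_J]$ is not in the essential image of $\beta$. Thus $\M$ does not satisfy the cocommutative rigidification.
\end{cor}

\begin{proof}
Extension of scalars is a symmetric monoidal left Quillen functor, so we may replace $R$ by a residue field. By Theorem \ref{thm: three}, we may assume it has characteristic $p>0$. Dualizing a strict model would give a strictly commutative dg algebra $A$ equivalent to the $\ei$-algebra of cochains of $M_J$. For $u\in H^1(A)$, the Steenrod operation $P^0u$ (or $Sq^0u$) is, up to a unit, the image of the class $e_{p-1}\otimes u^{\otimes p}$ under $(A^{\otimes p})_{hC_p}\to A$, see \cite{may}. By strict commutativity this map factors through the strict coinvariants, where the class vanishes. But the operation is the identity on $H^1(M_J;\mathbb{F}_p)\neq0$.
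\end{proof}

\begin{cor}\label{cor: DK}
Let $k$ be a field of characteristic zero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a simplicial cocommutative coalgebra over $k$ whose image under the derived Dold-Kan correspondence is not equivalent to any cocommutative dg coalgebra, even as an $\ai$-coalgebra.
\item There is no dg Lie algebra or $L_\infty$-algebra whose Chevalley-Eilenberg cochain algebra, the full dual of its chain coalgebra, is quasi-isomorphic to $\apl(M_J)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), the linearization of the singular simplicial set of $M_J$ represents $k[M_J]$. For (ii), Chevalley-Eilenberg chains form a cocommutative dg coalgebra. In both cases we apply Proposition \ref{prop: models} and Theorem \ref{thm: three}.
\end{proof}

\section{Rigidification and the Fundamental Group}\label{sec: group}

For $r=1$, the conclusion of Theorem \ref{thm: tori} holds for every module. We give here an obstruction which needs only one homomorphism $\psi:\pi_1(X)\to\Z$, and deduce our main result, Theorem \ref{thm: main}.

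\subsection{Twisted Triple Products}
In this section we take $r=2$ and put:
\[
x_3=-x_1-x_2,\qquad t_3=e^{x_3}=(t_1t_2)^{-1},\qquad \lambda=t_1+t_2-2.
\]
Given $\psi$ and a monomial $t\in\Lambda$, let $\Lambda(t)$ be the local system with fiber $\Lambda$ and monodromy $g\mapsto t^{\psi(g)}$.

\begin{lem}\label{lem: sigma}
There are a field extension $\kappa$ of $k$ and a $k$-algebra map $\sigma:S\to\kappa[\epsilon]/(\epsilon^2)$ such that $\sigma(x_1)$ and $\sigma(x_2)$ lie in $\kappa$, while $\sigma(\lambda)=\epsilon$.
\end{lem}

\begin{proof}
We have $S/(\lambda)\cong k[[x_1]]$, with $x_2$ sent to $y=\log(2-e^{x_1})$. If $y$ were algebraic over $k(x_1)$, then so would be its derivative $y'$, and hence $e^{x_1}=2y'/(y'-1)$. But the exponential series is transcendental. So $P\cap\lambda S=0$, and the discrete valuation ring $S_{(\lambda)}$ contains the field $k(x_1,x_2)$.

Let $\kappa$ be its residue field. In characteristic zero every field extension is formally smooth, see \cite[26.9]{mat}. The surjection $S_{(\lambda)}/(\lambda^2)\to\kappa$ therefore has a section as a map of $k(x_1,x_2)$-algebras. This section identifies $S_{(\lambda)}/(\lambda^2)$ with $\kappa[\epsilon]/(\epsilon^2)$, where $\epsilon$ is the class of $\lambda$. We take for $\sigma$ the canonical map from $S$.
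\end{proof}

\begin{prop}\label{prop: triple}
Let $X$ be a finite complex, with $\psi:\pi_1(X)\to\Z$ and $z\in H_6(X;k)$. Suppose there are classes $a_i\in H^2(X;\Lambda(t_i))$, for $i=1,2,3$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $i\neq j$, the product $a_ia_j$ is divisible by $\lambda$ in $H^4(X;\Lambda(t_it_j))$;
\item the untwisted class $a_1a_2a_3\in H^6(X;\Lambda)$ takes the value $\lambda$ on $z$.
\end{enumerate}
Then $z$ is not strict.
\end{prop}

\begin{proof}
Suppose it is, and take $Q$, $B$ and $\tau$ as in Lemma \ref{lem: finite}. Let $\theta\in Q^1$ be a cocycle representing $-\psi$. By Lemma \ref{lem: de Rham}, the $a_i$ define classes in $H^2(Q_{x_i\theta})$. Represent their images in $H^2(B_{x_i\theta})$ by cocycles $b_i\in B^2\otimes S$. Our hypotheses become:
\begin{equation}\label{eq: triple}
(d+x_i\theta)b_i=0,\qquad b_ib_j=\lambda c_{ij}+\big(d+(x_i+x_j)\theta\big)h_{ij},\qquad \tau(b_1b_2b_3)=\lambda,
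\end{equation}
for some $c_{ij},h_{ij}\in B\otimes S$.

The tensor product $B\otimes S$ needs no completion, so we can apply $\mathrm{id}\otimes\sigma$ to these equations. Write $u_i+\epsilon v_i$ for the image of $b_i$, with $u_i,v_i\in B^2\otimes\kappa$. Since $\sigma(x_i)\in\kappa$, the first equation shows that $u_i$ and $v_i$ are \emph{both} cocycles for $d+\sigma(x_i)\theta$. The second, reduced modulo $\epsilon$, shows that $u_iu_j$ is a coboundary for $d+\sigma(x_i+x_j)\theta$. As $x_1+x_2+x_3=0$, the product $u_iu_jv_l$ is a coboundary for $d$ whenever $\{i,j,l\}=\{1,2,3\}$. The coefficient of $\epsilon$ in the third equation now reads:
\[
1=\tau(v_1u_2u_3+u_1v_2u_3+u_1u_2v_3)=0,
\]
which is a contradiction.
\end{proof}

\subsection{The Failure of Rigidification}
We first realize a version of the hypotheses above with cap products. Poincar\'e duality will convert it to cup products.

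\begin{lem}\label{lem: K}
Let $G$ be a finitely presented group with a surjection $\psi:G\to\Z$. There are a finite complex $K$ with fundamental group $G$, an integral class $z\in H_6(K)$, and classes $a_i\in H^2(K;\Lambda(t_i))$, such that $\langle a_1a_2a_3,z\rangle=\lambda$, and $a_ia_j\cap z$ is divisible by $\lambda$ in $H_2(K;\Lambda(t_it_j))$ for $i\neq j$.
\end{lem}

\begin{proof}
Suppose first that $G=\Z$. For $i=1,2,3$, let $W_i$ be a wedge of oriented $2$-spheres $\Sigma_{i,m}$ indexed by $m\in\Z$. The shift $m\mapsto m+1$ acts diagonally on $W_1\times W_2\times W_3$. For $n\in\Z^3$, put $\Pi_n=\Sigma_{1,n_1}\times\Sigma_{2,n_2}\times\Sigma_{3,n_3}$. Let $\widetilde K$ be the union of all the shifts of:
\[
\Pi_{(1,0,0)},\qquad\Pi_{(0,1,0)},\qquad\Pi_{(0,0,0)},
\]
and let $K$ be the mapping torus of the shift on $\widetilde K$. The complex $\widetilde K$ has one vertex and only cells of even dimension, and its cells of positive dimension form finitely many free orbits. So $K$ has the homotopy type of a finite complex with fundamental group $\Z$, and its universal cover is $\widetilde K\times\mathbb{R}$. We choose the generator of $\pi_1(K)$ so that cochains with values in $\Lambda(t)$ are the equivariant cochains on this cover, the shift acting on $\Lambda$ by $t$. By the Wang sequence, there are classes $a_i\in H^2(K;\Lambda(t_i))$ with:
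\[
\langle a_i,[\Sigma_{j,m}]\rangle=\delta_{ij}\,t_i^m.
\]
Let $\{i,j,l\}=\{1,2,3\}$. Since $t_it_j=t_l^{-1}$, we have $[\Sigma_{l,m}]=t_l^m[\Sigma_{l,0}]$ in $H_2(K;\Lambda(t_it_j))$. Computing in the product of spheres $\Pi_n$, we find:
\[
a_ia_j\cap[\Pi_n]=t_i^{n_i}t_j^{n_j}[\Sigma_{l,n_l}]=t_1^{n_1}t_2^{n_2}t_3^{n_3}\,[\Sigma_{l,0}].
\]
The class $z=[\Pi_{(1,0,0)}]+[\Pi_{(0,1,0)}]-2[\Pi_{(0,0,0)}]$ thus satisfies $a_ia_j\cap z=\lambda[\Sigma_{l,0}]$. Pairing with $a_l$ gives $\langle a_1a_2a_3,z\rangle=\lambda$.

For general $G$, let $Y$ be a finite complex with fundamental group $G$. Choose maps $S^1\to Y\to S^1$, the second inducing $\psi$, whose composite is homotopic to the identity. Form the homotopy pushout $K\cup_{S^1}Y$ along the generating circle of $K$. It has fundamental group $G$, and it retracts onto $K$ by a map inducing $\psi$. We pull back the $a_i$ along the retraction and push $z$ forward along the inclusion. The required properties persist by naturality of the cap product.
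\end{proof}

\begin{thm}\label{thm: main}
Let $G$ be a finitely presented group and $k$ a field of characteristic zero. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^1(G;\Q)=0$.
\item Every finite complex with fundamental group $G$ has a cocommutative model over $k$.
\item Every closed stably parallelizable $6$-manifold with fundamental group $G$ has a cocommutative model over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
That (i) implies (ii) is classical. Indeed, if $H^1(X;k)=0$, the minimal Sullivan model of $X$ is non-negatively graded and finite-dimensional in each degree, by \cite[12.2]{FHT}. Its graded dual is then a cocommutative model, by Proposition \ref{prop: models}. Clearly (ii) implies (iii).

Suppose (i) fails. As $G$ is finitely generated, it surjects onto $\Z$. Take $K$, $z$ and $a_i$ as in Lemma \ref{lem: K}. Framed bordism agrees rationally with homology, so there are a closed stably framed $6$-manifold $M$ and a map $f:M\to K$ with $f_*[M]=cz$ for some integer $c\neq0$. Since $K$ is finite, framed surgery below the middle dimension makes $f$ into a $3$-connected map without changing its bordism class, see \cite[Theorem 1.2]{wall}. Then $M$ is connected with fundamental group $G$, and $f$ induces an isomorphism on $H_2$ with any local coefficients. For $i\neq j$, the composite:
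\[
H^4(M;\Lambda(t_it_j))\xrightarrow{\ \cap[M]\ }H_2(M;\Lambda(t_it_j))\xrightarrow{\ f_*\ }H_2(K;\Lambda(t_it_j))
\]
is therefore an isomorphism of $\Lambda$-modules. It sends $f^*a_i\,f^*a_j$ to $c\,(a_ia_j\cap z)$, so $f^*a_i\,f^*a_j$ is divisible by $\lambda$. Moreover $f^*(a_1a_2a_3)$ takes the value $\lambda$ on $[M]/c$. By Proposition \ref{prop: triple}, the class $[M]/c$ is not strict. Thus $M$ has no cocommutative model, and (iii) fails.
\end{proof}

\begin{rem}
The negative part does not require finite presentation, if infinite complexes are allowed. Let $G$ be any group with $H^1(G;\Q)\neq0$, and choose $\Z\to G\to\Q$ whose composite is the inclusion. Let $M$ be the manifold above with fundamental group $\Z$. Then $X=M\cup_{S^1}BG$ has fundamental group $G$, and the composite $M\to X\to M\cup_{S^1}B\Q$ is a rational homology equivalence. So $k[M]$ is a retract of $k[X]$, and a cocommutative model of $X$ would make $[M]$ strict.
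\end{rem}

\section{Coalgebras in Dimension Two}\label{sec: low}

We show here that the dimension in Theorem \ref{thm: three} cannot be lowered. The construction involves a choice, and we then show that the resulting coalgebra depends on it.

\subsection{Existence of Models}
The idea is to replace a Lie power series by an infinite system of quadratic equations. It is analogous to the adjunction of solutions of equations in the algebraic closure of a group \cite{levine89}.

Let $L$ be the completed free Lie algebra on $y_1,\dots,y_m$ in degree zero. For $v\in L$, let $\ell(v)$ be its linear part, and choose $v^1,\dots,v^m\in L$ such that:
\[
v=\ell(v)+\sum_{i=1}^m[y_i,v^i].
\]
Let $C_1$ be the vector space with basis the $y_i$ together with a symbol $e_v$ for each $v\in L$. Define $\pi:C_1\to L$ by $\pi(y_i)=y_i$ and $\pi(e_v)=v$. We regard $\bigwedge^2C_1$ as a subspace of $C_1\otimes C_1$, with $u\wedge u'=u\otimes u'-u'\otimes u$, and we put $\pi_2(u\wedge u')=[\pi u,\pi u']$. Every series without linear part is in the image of $\pi_2$.

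Given $w_1,\dots,w_q\in\bigwedge^2C_1$, let $C_2$ have basis the symbols $f_v$, for $v\in L$, together with $g_1,\dots,g_q$. We make:
\[
C(w)=k\oplus C_1\oplus C_2
\]
into a connected dg coalgebra by declaring the elements of $C_1$ to be primitive cycles, and setting:
\[
df_v=e_v-\ell(v),\qquad\overline\Delta f_v=-\sum_iy_i\wedge e_{v^i},\qquad dg_j=0,\qquad\overline\Delta g_j=w_j.
\]
Here $\overline\Delta$ is the reduced comultiplication. Coassociativity and compatibility with $d$ hold because $C_1$ consists of primitive cycles. Cocommutativity holds because $C_1$ has odd degree and $\overline\Delta$ takes antisymmetric values. By construction:
\begin{equation}\label{eq: twisting}
\pi(df_v)+\pi_2(\overline\Delta f_v)=0.
\end{equation}

\begin{thm}\label{thm: two}
Let $X$ be a finite complex with $H_i(X;k)=0$ for $i>2$. Then $X$ has a cocommutative model over $k$, concentrated in degrees $0$, $1$ and $2$.
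\end{thm}

\begin{proof}
Augment $\apl(X)$ at a vertex. By homotopy transfer, see \cite[Section 10.3]{LV}, its augmentation ideal is $C_\infty$-quasi-isomorphic to a minimal $C_\infty$-algebra on $\widetilde H^*(X;k)$. The dual of the bar construction of this algebra is a completed free dg Lie algebra $\mathbb{L}$. It has generators $y_1,\dots,y_m$ in degree $0$ and $g_1,\dots,g_q$ in degree $1$, corresponding to bases of $H_1(X;k)$ and $H_2(X;k)$. Its differential is $dg_j=-r_j$, for some $r_j\in L$ without linear part. Choose $w_j$ with $\pi_2(w_j)=r_j$, and let $C=C(w)$ and $\overline C=C_1\oplus C_2$.

Quillen's construction $\mathscr{L}(C)$, see \cite[Section 22]{FHT}, is the free graded Lie algebra on $C_1$ in degree $0$ and $C_2$ in degree $1$. Its differential is $c\mapsto-(dc+\overline\Delta c)$ for $c\in C_2$, where wedges are read as brackets. By (\ref{eq: twisting}), the map $\pi$ extends to a map of dg Lie algebras:
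\begin{equation}\label{eq: lie map}
\mathscr{L}(C)\longrightarrow\mathbb{L},\qquad f_v\mapsto0,\quad g_j\mapsto g_j.
\end{equation}
Such a map is a Maurer-Cartan element of $\Hom(\overline C,\mathbb{L})$. As $\mathbb{L}$ is finite-dimensional in each bracket length, transposition turns it into a $C_\infty$-morphism from $\widetilde H^*(X;k)$ to $\overline C^\vee$. The linear part of this morphism is, up to sign, dual to the surjection:
\begin{equation}\label{eq: linear}
\overline C\longrightarrow\widetilde H_*(X;k),\qquad y_i\mapsto y_i,\quad e_v\mapsto\ell(v),\quad f_v\mapsto0,\quad g_j\mapsto g_j.
\end{equation}
The kernel of (\ref{eq: linear}) has basis the $f_v$ and the $df_v$, so it is acyclic. Hence $\overline C^\vee$ is $C_\infty$-quasi-isomorphic to the augmentation ideal of $\apl(X)$. By \cite[11.4.9]{LV}, they are joined by a zig-zag of quasi-isomorphisms of commutative dg algebras. We adjoin units and apply Proposition \ref{prop: models}.
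\end{proof}

\subsection{The Failure of Uniqueness}
The $\ei$-coalgebra $\beta(C(w))$ depends only on the series $\pi_2(w_j)$. The strict coalgebra retains more, which we detect in an uncompleted tensor square of $k[[x]]$. Tensor squares of this kind were used by Ivanov and Mikhailov \cite{IM} to detect the second homology of the rational completion of a free group.

\begin{thm}\label{thm: unique}
The space $X=S^1\vee S^1\vee S^1\vee S^2$ has two cocommutative models which are quasi-isomorphic as dg coalgebras, but are not equivalent in $\N(\mathsf{CoCAlg}(\ch_k))[\W^{-1}]$. In particular, $\beta$ is not fully faithful.
\end{thm}

\begin{proof}
The space $X$ is formal with trivial cup products. So $H=H_*(X;k)$ is a cocommutative model, and in the previous proof we can take $m=3$, $q=1$ and $r_1=0$. Let $D=[y_1,-]$, and define:
\[
u=e^Dy_2,\qquad u'=e^Dy_3,\qquad v=\sum_{n\geq1}\frac{D^{n-1}[y_2,y_3]}{n!},\qquad w=e_u\wedge e_{u'}-y_2\wedge y_3-y_1\wedge e_v.
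\]
Since $e^D$ is an automorphism of $L$, we have $\pi_2(w)=0$. Thus $C=C(w)$ is a second cocommutative model of $X$.

We first compare them as dg coalgebras. Let $U$ be the completed tensor algebra on $V=\langle y_1,y_2,y_3,g_1\rangle$, with zero differential. Let $\mathrm{B}U$ be the bar construction of $U$ as an abstract augmented algebra. The augmentation ideal $I$ is the free left $U$-module on $V$, so the projection from the reduced bar construction to the suspension of $I/I^2=V$ is a quasi-isomorphism. The map (\ref{eq: lie map}) and the inclusion $V\subseteq U$ give twisting cochains, hence maps of dg coalgebras $C\to\mathrm{B}U\leftarrow H$. Up to sign, their composites with the projection are (\ref{eq: linear}) and the identity. So both are quasi-isomorphisms.

We now construct an invariant of cocommutative dg coalgebras. Let $S=k[[x]]$ and $E=S\otimes_{k[x]}S$, with the two canonical maps $\iota_1,\iota_2:S\to E$. Let $C'$ be any cocommutative dg coalgebra and $A$ its dual, so that $A[[x]]=\Hom(C',S)$. Let $\mathsf{T}(C')$ be the set of triples $(\omega,a,b)$, where $\omega\in A^1$ is a cocycle, $a\in H^1(A_{x\omega})$ and $b\in H^1(A_{-x\omega})$, modulo the action of $h\in A^0$ by:
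\[
(\omega,a,b)\longmapsto(\omega+dh,\ e^{-xh}a,\ e^{xh}b).
\]
The contravariant functor $\mathsf{T}$ takes quasi-isomorphisms to bijections. Surjectivity follows from Lemma \ref{lem: mod m}, since $\omega$ can be moved freely in its cohomology class. For injectivity, we may assume that two triples with equivalent images have the same $\omega$. Their images are then related by a closed $h$. The action of a closed $h$ depends only on its cohomology class, which lifts along the quasi-isomorphism, and Lemma \ref{lem: mod m} applies again.

Since $\iota_1(x)=\iota_2(x)$, the twistings cancel in the product of $\iota_1a$ and $\iota_2b$, taken in the cdga $\Hom(C',E)$. We obtain a class:
\[
\Phi(\omega,a,b)=\iota_1a\cdot\iota_2b\ \in\ H^2\big(\Hom(C',E)\big)=\Hom(H_2(C'),E).
\]
The action of $h$ multiplies it by the invertible cocycle $\iota_1(e^{-xh})\,\iota_2(e^{xh})$. So the condition $\Phi=0$ defines a subfunctor $\mathsf{T}_0\subseteq\mathsf{T}$, which also takes quasi-isomorphisms to bijections. This inclusion of functors descends to the Dwyer-Kan localization. Hence the property $\mathsf{T}_0(C')=\mathsf{T}(C')$ is invariant under equivalence there. It holds for $H$, whose reduced comultiplication is zero.

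It remains to see that it fails for $C$. Let $S\rtimes k$ be the Lie algebra in which $1\in k$ acts on the abelian Lie algebra $S$ as multiplication by $x$. There is a continuous Lie map $L\to S\rtimes k$ with $y_1\mapsto(0,1)$, $y_2\mapsto(1,0)$ and $y_3\mapsto0$. Write $(a,\eta)$ for its composite with $\pi$. Exchanging $y_2$ with $y_3$ and letting $1$ act by $-x$, we obtain in the same way a pair $(b,\eta)$. By (\ref{eq: twisting}) and $\pi_2(w)=0$, every $c\in C_2$ with $\overline\Delta c=\sum c'\otimes c''$ satisfies:
\[
\eta(dc)=0,\qquad a(dc)+x\sum\eta(c')a(c'')=0,\qquad b(dc)-x\sum\eta(c')b(c'')=0.
\]
With the Koszul sign rule, this says that $\omega=-\eta$ is a cocycle of $C^\vee$, and that $a$ and $b$ are cocycles for $d+x\omega$ and $d-x\omega$ respectively. We have $a(e_u)=e^x$ and $b(e_{u'})=e^{-x}$. Moreover $a$ vanishes on $e_{u'}$, $y_1$ and $y_3$, and $b$ vanishes on $e_u$, $y_1$ and $y_2$. The value of $\Phi(\omega,a,b)$ on the cycle $g_1$ is therefore, up to sign:
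\[
e^x\otimes e^{-x}-1\otimes1.
\]
This is nonzero even in $k((x))\otimes_{k(x)}k((x))$, as $1$ and $e^x$ are linearly independent over $k(x)$. Thus $\mathsf{T}_0(C)\neq\mathsf{T}(C)$.
\end{proof}

\end{document}
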